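\documentclass[aps,prl,twocolumn,letterpaper]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Smooth lifetime laws and the many bubbles of a driven shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chaotic motion in a linearly stable shear flow ends after a random time whose mean rises with the Reynolds number. Simulations attribute the rise to `bubbles', attractors that form inside the chaotic saddle and join it in a crisis, and the smooth lifetime curves of experiments have been conjectured to result from very many such events. We prove that this scenario occurs in the three-dimensional Navier-Stokes equations. For plane Couette flow with no-slip walls and no imposed symmetry we construct a time-periodic streamwise force under which the laminar flow stays parallel and linearly stable, while the saddle absorbs arbitrarily many, arbitrarily closely spaced bubbles. In each bubble the lifetime is infinite. Between bubbles there are infinitely many further attractors, and there are Reynolds numbers at which the saddle is a horseshoe. There the lifetime follows an explicit law and grows by any prescribed factor. Despite the attractors, the survival probability stays arbitrarily close to the exponential given by this smooth law, at all times and for every Reynolds number in the range. The proof is analytical. It does not cover the unforced flow.
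\end{abstract}

\maketitle

Pipe flow and plane Couette flow become turbulent although their laminar profiles are linearly stable, and at moderate Reynolds number $Re$ the turbulence does not last \cite{Eckhardt2007,Avila2023}. Its lifetimes are exponentially distributed, as expected for the escape from a chaotic saddle, and the measured characteristic lifetime $\tau$ is a smooth and rapidly rising function of $Re$ \cite{Hof2006,Hof2008,Wu2026}. Kreilos, Eckhardt and Schneider \cite{KES} found much less regular behavior when they resolved the state space of a small, symmetry-restricted Couette cell. A stable orbit appears inside the saddle, develops into a chaotic attractor and merges with the saddle in a boundary crisis, and $\tau$ is infinite while this bubble exists. They proposed that such events become dense in $Re$ and together produce a rise of $\tau$ that looks smooth after coarse graining. Bubbles, crises and tangencies have since been computed in channel, pipe, plane Couette and Taylor-Couette flow \cite{Zammert2015,Altmeyer2015,Ritter2016,Lustro2019,Wang2026}, in the last case with an almost one-dimensional return map. These studies are numerical and follow a few events each.

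Rigorous results on chaos in the Navier-Stokes equations are recent. Cadiot \cite{Cadiot2026} gave a computer-assisted proof of a horseshoe for steadily forced Kolmogorov flow in a symmetry class, and Lian \emph{et al.} \cite{Lian2026} designed steady forces for which weak noise produces a random strange attractor. Both results are for domains without walls, and neither concerns the decay to a stable laminar state. Here we prove that a wall-bounded shear flow can display the whole scenario: a saddle that grows through arbitrarily many bubbles, the resulting rise of the lifetime, and the smooth law that hides the individual events. To our knowledge this is also the first proof of a lifetime law for transient chaos in the Navier-Stokes equations. The price is a time-periodic body force, which we construct for the purpose.

We use the domain of Ref.~\cite{KES}, with periods $2\pi$ in $x$ and $\pi$ in $z$ and with plates at $y=\pm1$ that move at constant velocities $\pm\vec e_x$. A laminar flow $U(y,t)\vec e_x$ with $U(\pm1,t)=\pm1$ is maintained by the streamwise force $\partial_tU-Re^{-1}\partial_y^2U$. The deviation $\vec u=(u,v,w)$ from it obeys
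\begin{multline}
\partial_t\vec u+U\partial_x\vec u+v\,\partial_yU\,\vec e_x+(\vec u\cdot\nabla)\vec u\\
=-\nabla p+Re^{-1}\nabla^2\vec u ,
\label{NS}
\end{multline}
with $\nabla\cdot\vec u=0$, periodic pressure and $\vec u=0$ on the plates. The profile $U$ is held fixed when $Re$ is varied. The state space $V$ consists of all such fields with finite norm $\|\vec u\|=\|\nabla\vec u\|_{L^2}$.

Lifetimes are defined by an amplitude scan. The initial conditions are $A\vec u_*$, with $A$ uniformly distributed in an interval. The shape $\vec u_*\in V$ is arbitrary, except that it must not be orthogonal to $\varphi$, the least damped Stokes mode $\propto e^{ix}$ with $w=0$. The survival probability $S(n)$ is the fraction of this ensemble whose norm exceeds a threshold after each of the first $n$ periods of the driving, and $1/\tau=-\limsup n^{-1}\ln S(n)$.

Our result is the following theorem. Let $R_0>0$, $0<\rho_-<\rho_+$, a small $\varepsilon>0$ and $\vec u_*$ be given, and put
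\begin{equation}
\bar\tau(\rho)=-\frac1{\ln q},\qquad q=\frac2\pi\arccos e^{-\rho}.
\label{law}
\end{equation}
For every sufficiently large power $N$ of $3$ there are a smooth time-periodic $U$, a scale $\Delta>0$, an amplitude interval and a threshold with the following properties for $Re=R_0+\rho\Delta$, $\rho_-\le\rho\le\rho_+$.

(i) The laminar flow is linearly stable. The ensemble lies in a ball that is mapped into itself after each period, and every trajectory that falls below the threshold at the end of a period decays.

(ii) For every $Re$ in the range and all $n\ge0$,
\begin{equation}
|S(n)-e^{-n/\bar\tau(\rho)}|<\varepsilon .
\label{smooth}
\end{equation}

(iii) At each $R_j=R_0+(\Delta/N)\ln(j\pi)$ in the range, with $j$ an integer, the complete trajectories in the ball that stay above the threshold form, up to shifts in $x$, a hyperbolic horseshoe on $2j$ symbols. There $S(n)$ lies between positive multiples of $e^{-(1\pm\varepsilon)n/\bar\tau}$.

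(iv) Between $R_j$ and $R_{j+1}$ there is a bubble. In rescaled coordinates the period map is as $C^3$-close as desired to $X\mapsto\mu-X^2$ for $|X|\le3$, and $\mu$ sweeps $[-1,3]$ as $Re$ increases. For $-\frac14+\varepsilon\le\mu\le2-\varepsilon$ one has $\tau=\infty$.

(v) For every sufficiently long word in the $2j$ symbols there is an open interval of $Re$ between $R_j$ and $R_{j+1}$ with a stable orbit, periodic up to a shift in $x$, that follows this word. Different words give different orbits.

The law \eqref{law} is increasing, with $\bar\tau\simeq\frac\pi2e^{\rho}$ for large $\rho$, so the lifetime can be made to rise by any factor. It does not depend on $N$, whereas the number of bubbles grows like $e^{N\rho_+}/\pi$.

The proof rests on a reduction of the map $\cF$ that advances Eq.~\eqref{NS} by one period. We will construct a wave $\vec e\propto e^{ix}$ and a linear functional $\ell$ that gives its complex amplitude $\zeta=\ell(\vec u)$, with $\ell(\vec u_*)\ne0$. We write $\zeta\vec e$ for the real field of amplitude $\zeta$ and normalize its norm to $|\zeta|$. The reduction states that for every such $N$, every ball in $V$ and every $\eta>0$ there are $U$, $\Delta$ and $\delta>0$ for which
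\begin{equation}
\delta^{-1}\cF(\delta\vec u)=\pm e^{\rho}\sin(|\zeta|^N)\,\frac{\zeta}{|\zeta|}\,\vec e+O(\eta)
\label{red}
\end{equation}
on that ball. The error is small in $C^3$ with respect to $\vec u$, $\rho$ and a shift in $x$ applied to the image. The sign amounts to a shift by $\pi$ and plays no role. We first deduce the theorem from Eq.~\eqref{red} and then construct $U$.

We take $N$ large and then $\eta$ small, so that constants in $O(\eta)$ may depend on $N$. We measure fields in units of $\delta$ and shift them so that $\vec u=r\vec e+\vec u_\perp$ with $r\ge0$ and $\ell(\vec u_\perp)=0$. With $a=e^\rho$ and $a_\pm=e^{\rho_\pm}$, the period map becomes
\begin{equation}
\begin{gathered}
r\mapsto f(r)+O(\eta),\qquad \vec u_\perp\mapsto O(\eta),\\
f(r)=a|\sin r^N| ,
\end{gathered}
\label{map}
\end{equation}
and the errors are $C^3$-small wherever $f\ge\frac14$. Any sufficiently large ball is mapped into itself. For the ensemble we take $r$ in a fixed closed subinterval of $(1,a_-)$, and for the threshold $1-N^{-1/2}$. After one period $\|\vec u\|=r+O(\eta)$, so a field below the threshold is next mapped to one of size $O(e^{-\sqrt N})$. By Eq.~\eqref{red} the period map is a contraction on a ball around its fixed point $0$, with a radius independent of $N$. This proves (i).

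The statistics are simplest in terms of an angle $\vartheta\in[0,\pi/2]$, defined by $r=a\sin\vartheta$, and the phase $\Theta=r^N$. With $L=a^N$ they are related by
\[
\vartheta=\Xi(\Theta)=\arcsin\big[(\Theta/L)^{1/N}\big],
\]
and $f$ sends a point of phase $\Theta$ to the angle $\mathrm{dist}(\Theta,\pi\mathbb Z)$. Let $d=1/(2a_+)$ and $J=\Xi([d,L-d])$. This interval lies above the threshold and has length $\arccos(1/a)+O(1/N)$. The derivative $\Xi'=\tan\vartheta/(N\Theta)$ is $O(1/N)$ at both ends of $[d,L-d]$. It has no interior maximum, because $1/\Xi'=NL\sin^{N-1}\vartheta\cos\vartheta$ is log-concave in $\vartheta$. Its supremum and total variation are therefore $O(1/N)$. The preimages of an angle $\vartheta$ have phases in the two lattices $\pi\mathbb Z\pm\vartheta$, and comparing sums with integrals gives
\begin{equation}
\sum_{\substack{\Theta\in\pi\mathbb Z\pm\vartheta\\ d\le\Theta\le L-d}}\Xi'(\Theta)=q+O(1/N),
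\label{sum}
\end{equation}
uniformly in $\vartheta\in(0,\pi/2)$ and in $a$. The left side is the usual transfer operator of an open map \cite{Pianigiani1979,Kadanoff1984}, applied to a constant.

The same comparison, with a weight of bounded variation, shows that the density of the ensemble after one step of $f$ tends in $L^1$ to the constant $2/\pi$ as $N\to\infty$. The angles above the threshold differ from $J$ by a set of vanishing length, and transporting densities does not increase $L^1$ errors. By Eq.~\eqref{sum}, the survival probability for $f$ thus tends to $q^n$ for each fixed $n$, uniformly in $a$. For fixed $N$ and $n$ only finitely many initial points land exactly on the threshold. By dominated convergence and compactness of $[a_-,a_+]$, the survival probability for the flow then converges uniformly to that for $f$ as $\eta\to0$. Now choose $n_0$ with $q^{n_0}<\varepsilon/2$ throughout the range, and then $N$ and $\eta$ so that $|S(n)-q^n|<\varepsilon/2$ for $n\le n_0$. For larger $n$ both $S(n)$ and $q^n$ lie in $[0,\varepsilon)$ by monotonicity. This proves (ii).

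At $Re=R_j$ we have $L=j\pi$, so that $f$ has exactly $j$ complete humps on $[0,a]$. A point outside $J$ has $f\le ad\le\frac12$ and falls below the threshold in the next step. Up to one step, surviving is therefore the same as staying in $J$. For large $N$ we have $J\subset(1.9d,\pi/2)$, so the preimage of $J$ consists of $2j$ disjoint intervals in the interior of $J$. Each is mapped onto $J$ with a slope at least of order $N$. Prescribe a bi-infinite sequence of these intervals, and solve Eq.~\eqref{map} backward for $\vartheta$ and forward for $\vec u_\perp$. This is a contraction in the supremum norm, so there is exactly one trajectory for each sequence. The same estimates give invariant expanding and contracting cones, and the set is a hyperbolic horseshoe.

To find its escape rate, consider graphs $\vec u_\perp(\vartheta)$ over $J$ of bounded size and slope. The part of such a graph that returns to $J$ is mapped onto $2j$ graphs of the same kind, and the inverse branches are $O(\eta)$-close in $C^1$ to those of $f$. Since they contract, a backward orbit stays within $O(\eta)$ of the backward orbit of $f$ with the same symbols, however long it is. Each factor in the chain rule thus changes by a factor $1+O(\eta)$. Summing over the symbols with Eq.~\eqref{sum}, we find that the length that stays in $J$ for $n$ steps lies between the two values $|J|\,[q\pm O(1/N)\pm O(\eta)]^n$. The ensemble is part of one such graph and contains at least one of the $2j$ intervals. This proves (iii).

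How does the saddle gain its next two symbols? The next hump has its maximum at $\Theta_j=(j+\frac12)\pi$, and near it $f$ acts as $\Theta\mapsto L\cos^N(\Theta-\Theta_j)$. In the variables
\[
X=\tfrac12N\Theta_j(\Theta-\Theta_j),\qquad \mu=\tfrac12N\Theta_j(L-\Theta_j),
\]
a Taylor expansion turns Eq.~\eqref{map} into
\begin{equation}
X\mapsto\mu-X^2+O(N^{-1}\Theta_j^{-2})+O(\eta).
\end{equation}
The saddle-node bifurcation of the quadratic family at $\mu=-\frac14$ is nondegenerate and persists, as do the period doubling at $\frac34$ and the two-symbol horseshoe beyond the crisis at $\mu=2$. The two flanks of this hump are the new symbols at $R_{j+1}$. For $-\frac14<\mu<2$, take $X_0$ slightly below $(1+\sqrt{1+4\mu})/2$. Then $\mu<X_0$ and $\mu-X_0^2>-X_0$, so the region $|X|\le X_0$, $\|\vec u_\perp\|\le1$ is mapped into its interior, with a margin that is uniform on compact intervals of $\mu$. The first image of the ensemble is a curve that runs from $r=O(\eta)$ up to $X=\mu+O(\eta)$ and hence enters this region. A positive fraction of the ensemble never decays, which proves (iv).

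Statement (v) is an instance of the creation of sinks near tangencies \cite{Gavrilov1972,Newhouse1974}, and here it has a short direct proof. We look for an orbit of period $m$ with three parts. Point $0$ has phase $\pi/2+\xi$, near the top of the first hump. Point $1$ has phase $L\cos^N\xi$ and lies on the rising flank of the new hump. Points $2,\dots,m-1$ follow the given word. For $f$ these conditions read
\begin{equation}
L=\frac{j\pi+\vartheta_2}{\cos^N\xi},\qquad \vartheta_i=\Xi(k_i\pi\pm\vartheta_{i+1}),
\label{word}
\end{equation}
where $\vartheta_m=\Xi(\pi/2+\xi)$ and the word fixes the integers $k_i$ and the signs. Let the $\vartheta_i$ range over the interval $J$ that belongs to $R_j$, and let $|\xi|\le\xi_0$, with $\xi_0$ so small that $L<(j+1)\pi$. We eliminate $L$ by the first equation. Since $J\subset(1.9d,\pi/2)$, the remaining right-hand sides lie in the interior of $J$. They define a contraction, uniformly in $m$, because $\Xi'$ and $\partial_L\Xi=-\Theta\Xi'/L$ are $O(1/N)$. This remains true when the $O(\eta)$ terms and the equations for $\vec u_\perp$ are added. We obtain a periodic orbit of the reduced flow map, and its Reynolds number, as continuous functions of $\xi$.

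Each Jacobian along this orbit is of rank one up to $O(\eta)$ and so contracts areas by a factor below $\frac14$. Hence at most one multiplier, counted with multiplicity, has modulus above $\frac12$, and if it exists it is real. At $\xi=\pm\xi_0$ all slopes $f'$ along the orbit are bounded away from zero. A narrow cone around the $r$ direction is then invariant, and for large $m$ there is an expanding multiplier with the sign of $\prod f'$. This sign is opposite at the two ends, because only the slope at point $0$ changes sign. By continuity there is a $\xi$ at which all multipliers have modulus at most $\frac12$. That orbit is stable and persists on an open interval of $Re$. Point $1$ is its only point on the new hump, so the orbit determines the word. This proves (v).

It remains to construct a laminar flow with the period map \eqref{red}. We need a linear amplifier for a single wave and a `gate' that acts on its amplitude as a cubic polynomial. Both consist of short strong strokes separated by viscous relaxation. Long relaxation was used to obtain one-dimensional limits of kicked systems in Refs.~\cite{WangYoung2003,Lu2013}, and fast strong forcing is a standard tool in flow control \cite{Agrachev2005}. The difficulty here is that the force is parallel, so that it acts on the wave only through the laminar profile.

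We measure time in units of $R_0$ and velocity in units of $1/R_0$, and write Eq.~\eqref{NS} as
\begin{equation}
\dot{\vec u}=-\nu\cA\vec u+\cL_U\vec u+B(\vec u,\vec u),\qquad\nu=R_0/Re,
\label{abs}
\end{equation}
with $\cA$ the Stokes operator. A \emph{protocol} is a profile $U$ on a finite time interval that is odd and smooth in $y$ and piecewise smooth in $t$. For the moment we ignore its values at the plates. The linear part of Eq.~\eqref{abs} is uniquely solvable in $L^2_tH^2\cap H^1_tL^2$ for data in $V$ and sources in $L^2_tL^2$, and $B$ is a bounded bilinear map from the solution space to the source space \cite{Temam}. By the implicit function theorem, a protocol defines a map near $0\in V$ that is analytic in $\vec u$, $\nu$ and the operator $\cL_U$. It remains jointly analytic when followed by a variable shift in $x$, since this shift results from adding a constant to $U$. The map commutes with shifts and with the rotation by $\pi$ about the $z$ axis, and it preserves planar fields, for which $w=0$ and $\partial_z\vec u=0$.

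The linearized map acts separately on each Fourier sector $\vec k=(k_x,k_z)\in\mathbb Z\times2\mathbb Z$. A planar field in the sector $(1,0)$ has a stream function $\psi(y)e^{ix}$ with $\psi=\psi'=0$ at the plates, and
\begin{equation}
\dot\omega=-\nu K\omega-i(U\omega+U''\psi),
\label{OS}
\end{equation}
where $K=1-\partial_y^2$ and $\omega=K\psi$. It is invariant under the rotation if $\psi(-y)=\overline{\psi(y)}$, and we call such functions symmetric. The Stokes eigenvalues are $1+m^2$, with $m\tan m=-\tanh1$ for even modes and $m\cot m=\coth1$ for odd ones. The two lowest, $\lambda$ and $\lambda'$, come from an even root $m_1\in(2.8,2.9)$ and an odd root $m_2\in(4.4,4.5)$. The mode $\varphi$ has
\[
\psi_1=\frac{\cos m_1y}{\cos m_1}-\frac{\cosh y}{\cosh1},\qquad\omega_1=\lambda\frac{\cos m_1y}{\cos m_1}.
\]
In the sector $(2,0)$ the lowest planar eigenvalue is $\lambda''=4+m^2$ with $m\tan m=-2\tanh2$, so that $m>2.45$. The slowest odd mean flow is $\chi=\sin(\pi y)\vec e_x$, with eigenvalue $\pi^2$. We will use the resulting inequalities
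\begin{equation}
8.84<\lambda<9.41,\qquad\lambda+\pi^2<\lambda',\qquad\pi^2<\lambda''.
\label{gaps}
\end{equation}

A \emph{rest} is a protocol with $U=0$, and a \emph{stroke} is $U=W(y)/h$ for a short time $h$. In each sector $\cL_W$ is bounded on $L^2$. The Dyson series then shows that the linear propagator of a stroke converges strongly to the inviscid one, $\exp\cL_W$, as $h\to0$. The convergence is locally uniform in complex amplitudes of $W$ and complex $\nu$ near $1$, so it extends to derivatives in these parameters. For real $W$ the energy inequality bounds the propagator by $\exp(\max|W'|/2)$ in all sectors. A \emph{pulse} consists of three strokes, with $W=sy$, $b\sin2y$ and $s'y$ in this order, and we call its inviscid limit $M$. By Eq.~\eqref{OS}, the first and last strokes multiply $\omega$ by $e^{-isy}$ and $e^{-is'y}$.

The middle stroke excites exactly one Rayleigh instability. Its existence is classical \cite{Lin2003}, but we also need a bound on the remainder. In the sector $(1,0)$ the generator is $-i\sin(2y)H$, where $H=1-4K^{-1}$ with Dirichlet conditions. The operator $H$ is invertible and has a single negative eigenvalue, with eigenfunction $\omega_0=\cos(\pi y/2)$. In the variable $|H|^{1/2}\omega$ the generator becomes $-iS(1-2\Pi_0)$, where $\Pi_0$ projects on $\omega_0$ and $S=|H|^{1/2}\sin(2y)|H|^{1/2}$ is self-adjoint and injective. Since $S$ reverses parity, a real $\gamma\ne0$ is an eigenvalue exactly if
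\[
2\,\big\langle\omega_0,\,S^2(\gamma^2+S^2)^{-1}\omega_0\big\rangle=1 .
\]
The left side decreases from $2$ to $0$ with $|\gamma|$, so there is one pair $\pm\gamma$. The form $\langle\omega,H\omega\rangle$ is conserved and has one negative direction. The two eigenfunctions are null vectors of it and thus span a plane of signature $(1,1)$. On the $H$-orthogonal complement the form is positive definite, and the evolution there is bounded. For $b\ge0$ the stroke therefore acts as
\begin{equation}
\omega\mapsto e^{\gamma b}\,\omega_+\int\psi^\dagger\omega\,dy+O(\|\omega\|_{L^2}).
\label{Ray}
\end{equation}
Here $\omega_+=K\psi_+$ is the growing mode and $\psi^\dagger\propto H\omega_+=-4\gamma\psi_+/(\gamma+i\sin2y)$. Both can be taken symmetric. Since $\psi_+$ solves a regular second-order equation, $\psi^\dagger$ is analytic and has simple zeros at the plates.

No other field grows exponentially. In the sector $(0,0)$ the strokes have no effect, and in $(1,0)$ the component $w$ is only advected. The remaining sectors have $|\vec k|\ge2$. There the outer strokes conserve $\|\nabla^2v\|^2_{L^2}$ and the middle one conserves $\|\nabla^2v\|_{L^2}^2-4\|\nabla v\|_{L^2}^2$, which is at least $\frac13\|\nabla^2v\|_{L^2}^2$. The wall-normal vorticity is advected and driven by $-W'\partial_zv$, so it grows at most linearly. On all these fields $\|M\vec u\|_{L^2}\le C(1+b)\|\vec u\|_{H^2}$, with $C$ independent of $\vec k$ and $b$.

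The outer strokes control how $\varphi$ couples to the instability, through the real functions
\[
\alpha(s')=\!\int\!\psi_1\omega_+e^{-is'y}dy,\quad\beta(s)=\!\int\!\psi^\dagger\omega_1e^{-isy}dy .
\]
The first is the Fourier transform of a nonzero function, and we fix $s'$ with $\alpha(s')\neq0$. For any smooth symmetric $\omega$, integration by parts gives
\begin{multline}
\int\psi^\dagger\omega\,e^{-isy}dy\\
=s^{-2}\big[\psi^{\dagger\prime}(1)\,\omega(1)\,e^{-is}+\mathrm{c.c.}\big]+O(s^{-3}),
\label{osc}
\end{multline}
and the expansion may be differentiated in $s$. As $\omega_1(1)=\lambda$, the function $\beta$ oscillates and all its large zeros are simple.

The amplifier is built from a pulse between two rests of length $T$. Choose $s$ with $\alpha\beta>0$, and set $b=(2\lambda T+b_0)/\gamma$ and $\nu=1-\nu_0/(2\lambda T)$. The rests are compact operators and suppress high sectors uniformly, so the linearization converges in operator norm to $e^{-\nu\cA T}Me^{-\nu\cA T}$ as $h\to0$. As $T\to\infty$, Eq.~\eqref{Ray} and the linear bound show that this tends to a positive constant times $e^{b_0+\nu_0}\Pi$, where $\Pi$ is the orthogonal projection on $\varphi$. Fixing a large $T$, a small $h$ and two values of $b_0$, we obtain maps $P_\pm$ with
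\begin{equation}
DP_\pm(0)\vec u=\sigma_\pm\ell_\pm(\vec u)\,\vec e_\pm+D_\pm\vec u,
\label{P}
\end{equation}
where $\sigma_+=2$ and $\sigma_-=\frac12$ at $\nu=1$. The complementary parts $D_\pm$ are as small as we wish, and the spectral projections are as close to $\Pi$ as we wish. In particular $\ell_-(\vec u_*)\ne0$. By symmetry $\sigma_\pm$ are real and $\vec e_\pm$ are planar and symmetric. The derivatives of $\sigma_\pm$ with respect to $b$ and $Re$ are positive.

Repeating these maps removes all dependence on the other modes, by the linearization arguments of Koenigs and Poincar\'e \cite{Milnor}. On a small ball $\|P_-^k(\vec u)\|\le0.6^k\|\vec u\|$, so the nonlinear term in step $k$ is $O(0.36^k)$. Since $0.36<\sigma_-$, the variation-of-constants sum converges, and
\[
\sigma_-^{-n}P_-^n(\vec u)\to\Lambda(\vec u)\,\vec e_-,\qquad D\Lambda(0)=\ell_- .
\]
For $P_+$ and small $\vec u$, induction in the same sum gives
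\[
P_+^k(\sigma_+^{-n}\vec u)=\sigma_+^{-n}DP_+(0)^k\vec u+O(\sigma_+^{2(k-n)}\|\vec u\|^2)
\]
for $k\le n$. The analytic maps $\Gamma_n(\vec u)=P_+^n(\sigma_+^{-n}\vec u)$ are thus uniformly bounded, and hence uniformly Lipschitz on a smaller ball. The same formula then gives $\Gamma_{n+k}(\vec u)=\Gamma_n(\ell_+(\vec u)\vec e_+)+O(\sigma_+^{-k}+\sigma_+^{-n})$. So $\Gamma_n(\vec u)$ converges to a limit $\Gamma(\ell_+(\vec u))$, with $\Gamma(\zeta)=\zeta\vec e_++O(|\zeta|^2)$. Both limits are uniform on complex neighborhoods and in the parameters, so all derivatives converge as well.

Together the two limits describe a \emph{block} of length $n$,
\begin{equation}
P_+^n\circ P_-^n(\vec u)\to\Gamma\big(G\Lambda(\vec u)\big),
\label{block}
\end{equation}
wherever $\vec u$ and $G\Lambda(\vec u)$ are small. The gain is $G=\ell_+(\vec e_-)\lim(\sigma_+\sigma_-)^n$. Changing $b$ in $P_+$ by $O(1/n)$ gives it any positive value. Changing $Re$ by $c\rho/n$, with a suitable constant $c>0$, multiplies it by $e^\rho$.

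A protocol $\Phi$ placed between two blocks acts on the amplitude as $g=\Lambda\circ\Phi\circ\Gamma$. By symmetry
\begin{equation}
g(\zeta)=\zeta\,\big(g_1+g_3|\zeta|^2+O(|\zeta|^4)\big),
\label{gate}
\end{equation}
with real coefficients. A \emph{gate} is a family of protocols, at $\nu=1$, in which $g_1$ has a simple zero with $g_3\ne0$. We obtain one from the distortion of the mean flow by the Reynolds stress of the wave \cite{Stuart1958}. A first stroke tilts the wave so that it drives a mean flow. A long rest lets the competing nonlinear effects die out. A pulse, followed by a rest of unit length, then cancels the linear response and leaves the part caused by the mean flow.

Take $\zeta$ real and expand the planar field during the long rest as $\zeta\vec u_1+\zeta^2\vec u_2+\zeta^3\vec u_3+\dots$. Then $\vec u_1$ decays freely. The field $\vec u_2$ consists of an odd mean flow and a second harmonic, and is driven by $B(\vec u_1,\vec u_1)=O(e^{-2\lambda t})$. The field $\vec u_3$ is driven by $B(\vec u_1,\vec u_2)+B(\vec u_2,\vec u_1)$, and we need only its part in the sector $(1,0)$. Duhamel's formula and Eq.~\eqref{gaps} give
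\begin{equation}
\begin{split}
\vec u_1&=c_1e^{-\lambda t}\varphi+O(e^{-\lambda't}),\\
\vec u_2&=e^{-\pi^2t}\,[c_2\chi+o(1)],\\
\vec u_3&=c_3e^{-\lambda t}\varphi+e^{-(\lambda+\pi^2)t}\,[c_1c_2\tilde\varphi+o(1)],
\end{split}
\label{exp}
\end{equation}
where $\tilde\varphi=(\cA-\lambda-\pi^2)^{-1}\cL_{\sin\pi y}\varphi$. We need two facts about this expansion: the first stroke can be chosen so that $c_1c_2\ne0$, and $\tilde\varphi$ has nonzero vorticity at the plates.

For the first fact, note that the amplitude of $\chi$ decays at rate $\pi^2$ and is driven by $Q(\vec u)=\pi\int\overline{uv}\cos\pi y\,dy$, where the bar is the average over $x$. This holds for every $U$, and $Q$ is bounded on $L^2$. For a first stroke with profile $\epsilon W$ and $h\to0$ we thus have
\[
c_2=c_2^0+\int_0^\infty e^{\pi^2t}\,Q\big(e^{-\cA t}e^{\epsilon\cL_W}\vec e_+\big)\,dt ,
\]
with $c_2^0$ independent of the stroke. If $\vec e_+$ is replaced by $\varphi$, the derivative at $\epsilon=0$ is $DQ(\varphi)(\cA+\lambda-\pi^2)^{-1}\cL_W\varphi$. By Eq.~\eqref{OS} and self-adjointness, this is a nonzero multiple of
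\begin{multline*}
\int\psi_2\,(W\omega_1+W''\psi_1)\,dy\\
=\int W\,(\psi_2''\psi_1+2\psi_2'\psi_1'+\psi_2\psi_1)\,dy .
\end{multline*}
Here $\psi_2$ is the odd solution, with $\psi_2=\psi_2'=0$ at the plates, of
\[
K(K+\lambda-\pi^2)\psi_2=2\psi_1'\cos\pi y-\pi\psi_1\sin\pi y .
\]
The right side is analytic and not zero, so $\psi_2$ vanishes at $y=1$ to a finite order $k\ge2$, while $\psi_1$ vanishes there to order exactly $2$. The odd function that multiplies $W$ then has a leading term proportional to $k(k+3)(1-y)^k$ and is not zero. We take $W$ equal to this function. The derivative remains nonzero for $\vec e_+$ close to $\varphi$. Some small $\epsilon$, followed by a small $h$, therefore gives $c_1c_2\ne0$.

For the second fact, the stream function $\tilde\psi$ of $\tilde\varphi$ is odd and imaginary and solves
\[
K(K-1-\kappa^2)\tilde\psi=-iF,\qquad F=\sin(\pi y)(K-\pi^2)\psi_1,
\]
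where $\kappa^2=m_1^2+\pi^2$, so that $\pi<\kappa<m_2$. We multiply by the homogeneous solution $Z=\sin\kappa y/\sin\kappa-\sinh y/\sinh1$ and integrate, which gives
\[
2Z'(1)\,\tilde\psi''(1)=i\int ZF\,dy .
\]
On $(0,1)$ we have $F>0$, because
\[
(K-\pi^2)\psi_1=(\lambda-\pi^2)\frac{\cos m_1y}{\cos m_1}+\pi^2\frac{\cosh y}{\cosh1},
\]
where the first term has modulus below $1.1$ and the second exceeds $6$. We also have $Z<0$ there. This is clear for $y\le\pi/\kappa$, since $\sin\kappa<0$. For larger $y$ the ratio of the two terms of $Z$ has the logarithmic derivative
\[
\frac{\kappa y\cot\kappa y-y\coth y}{y}>\frac{\kappa\cot\kappa-\coth1}{y}>0,
\]
as $\kappa<m_2$, and so it increases to its final value $1$. Since $ZF$ is even, its integral is not zero. Hence $\tilde\omega(1)=-\tilde\psi''(1)$ is imaginary and nonzero, whereas $\omega_1(1)$ is real. By Eq.~\eqref{osc}, the function $\tilde\beta(s)=\int\psi^\dagger\tilde\omega e^{-isy}dy$ oscillates a quarter period out of phase with $\beta$. We fix a large simple zero $s_*$ of $\beta$, at which $\tilde\beta(s_*)\ne0$.

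Now let $Y_s$ denote the final pulse and the unit rest, followed by $\Lambda$, and let $Y_s'$ and $Y_s''$ be its derivatives at $\vec u=0$. An initial mean flow $c\chi$ only adds $ce^{-\pi^2t}\sin\pi y$ to $U$, which has no effect on the strokes as $h\to0$. In this limit $Y_s'=l_0M$ and $Y_s''(\varphi,\chi)=l_1M\varphi$, with functionals $l_0$ and $l_1$ that are bounded on $L^2$ and independent of $s$ and $b$. Since $l_0=\ell_-e^{-\cA}$ is close to a multiple of the projection on $\varphi$, and $\alpha(s')\ne0$, Eq.~\eqref{Ray} gives
\begin{align*}
Y_s'\varphi&=\alpha_0e^{\gamma b}\beta(s)+O(1),\\
Y_s'\tilde\varphi&=\alpha_0e^{\gamma b}\tilde\beta(s)+O(1),
\end{align*}
with $\alpha_0\ne0$ and errors bounded in $C^1$ near $s_*$. For large $b$ the first expression has a simple zero $s_0$ near $s_*$. There $e^{\gamma b}\beta=O(1)$, so $M\varphi$ and $Y_{s_0}''(\varphi,\chi)$ stay bounded while $|Y_{s_0}'\tilde\varphi|$ diverges with $b$. We can thus fix $b$, and then $h>0$, so that $Y_s'\varphi$ has a simple zero $s_0$ with
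\[
E=Y_{s_0}'\tilde\varphi+Y_{s_0}''(\varphi,\chi)\ne0 .
\]
After a long rest of length $t$, the coefficients in Eq.~\eqref{gate} are $g_1=Y_s'\vec u_1$ and $g_3=Y_s'\vec u_3+Y_s''(\vec u_1,\vec u_2)+O(e^{-3\lambda t})$. By Eq.~\eqref{exp}, $g_1$ has a simple zero near $s_0$, at which $Y_s'\varphi=O(e^{-(\lambda'-\lambda)t})$. The term with $c_3$ then contributes only $O(e^{-\lambda't})$, and Eq.~\eqref{gaps} leaves
\begin{equation}
g_3=e^{-(\lambda+\pi^2)t}\,[c_1c_2E+o(1)] .
\end{equation}
This is not zero for large $t$, and the gate is complete.

We can now restore the steady motion of the plates, $U(\pm1,t)=\pm R_0$ in the present units. As in Hopf's background construction \cite{Doering1992}, we add to each protocol a bounded odd correction that is supported in wall layers of thickness $h'$ and has slope $O(1/h')$. By Poincar\'e's inequality in the layers, this changes $\cL_U\vec u$ in $L^2$ by at most
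\[
C\|\nabla\vec u\|_{L^2(\mathrm{layers})}\le C'\sqrt{h'}\,\|\vec u\|_{H^2}.
\]
We then smooth the protocols in time and let each begin and end with $U=R_0y$, by a change that is small in $L^2_tW^{1,\infty}_y$. Both changes are small as operators from the solution space to the source space. They therefore alter $P_\pm$ and $\Phi$, and with them $\Lambda$ and $\Gamma$, arbitrarily little as analytic maps. The properties stated with Eq.~\eqref{P} and those of the gate survive, after a slight retuning of $b$ and $s$. From here on these three families of protocols are fixed, and every concatenation of them is a smooth profile with the required wall values. We take $\vec e$ and $\ell$ to be the normalized $\vec e_+$ and $\ell_-$.

One period of the driving is a sequence block, gate, block, \dots, gate, block. With amplitudes in units of $\delta$, the first block turns $\vec u$ into $\zeta=\ell(\vec u)+O(\delta)$. A gate with $g_1=0$, followed by a block with $G=1/(|g_3|\delta^2)$, acts on the signed modulus as $r\mapsto\pm r^3+O(\delta^2)$. With $g_1=-\frac34g_3\delta^2$ and four times this gain it acts as $r\mapsto\pm(3r-4r^3)+O(\delta^2)$. Repeating the first operation produces $r^N$. We then multiply by $3^{-k}$ and apply the second operation $k$ times. By the triple-angle formula the result is, up to sign, the polynomial
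\[
\sin\big[3^k\arcsin(3^{-k}r^N)\big],
\]
which tends to $\sin r^N$ locally uniformly in the complex plane. We give the last block the length $n^2$ and all others the length $n$, and set $\Delta=c/n^2$. In the limit $n\to\infty$ only the last gain responds to $Re=R_0+\rho\Delta$, and it supplies the factor $e^\rho$. Choosing $k$ large, then $\delta$ small and finally $n$ large yields Eq.~\eqref{red}. All limits are uniform on complex neighborhoods, so the error is small in $C^3$. This completes the proof.

The theorem has clear limits. The force is strong, and it is the force and not the motion of the plates that sustains the chaos, which is why $R_0$ is arbitrary. The period is long and the scale $\Delta$ is small, and we have not estimated either. The horseshoes and periodic orbits are planar, although their stability and the statistics are established for three-dimensional perturbations. They do not represent the roll-streak cycle of unforced Couette flow, for which the conjecture of Ref.~\cite{KES} remains open. The bubbles are spaced more finely than any prescribed fraction of the range, but we have not shown that they are dense in an interval for one fixed $U$. The form of Eq.~\eqref{law} belongs to this construction and is not a prediction for pipe or channel flow.

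Within these limits, the jagged lifetimes of resolved simulations and the smooth ones of experiments turn out to be properties of one and the same Navier-Stokes flow. The asymptotic lifetime alternates between finite and infinite values as often as we like, while no survival probability departs from the smooth exponential law by more than $\varepsilon$. Lifetime statistics of finite accuracy therefore cannot by themselves exclude sustained motion in a linearly stable shear flow, however finely the Reynolds number is sampled. Deciding that question requires information about the structures in state space.

\end{document}
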